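\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cl}{{\rm cl}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\coker}{{\rm coker}\,}
\newcommand{\ol}{\overline}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lem]{Remark}
\newtheorem{exam}[lem]{Example}
\newtheorem{defis}[lem]{Definitions}

\begin{document}
\title[Extensions of $QB$-rings as a lifting problem]{Extensions of {\boldmath $QB$}-rings as a lifting problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal of a unital ring $R$ such that $I$ and $R/I$ are $QB$-rings. Ara, Pedersen and Perera proved that $R$ is a $QB$-ring exactly when quasi-invertible elements lift modulo $I$ and certain skew corners are $QB$-corners. We show that for separative $I$ both requirements can be replaced by a single stable one: after adding an identity matrix, quasi-invertible elements lift modulo every ideal contained in $I$. No $QB$-ring is known to be non-separative. We prove that separativity can fail only through a projective module which, in some quotient, is not properly infinite although its double is. We deduce an extension theorem for extremally rich $C^*$-algebras, and show by example that the corner condition cannot be weakened to comparability of defect idempotents.
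\end{abstract}

\maketitle

\section*{Introduction}

Write $x\perp y$, for elements of a unital ring $R$, if $xRy=yRx=0$. An element $u$ is {\it quasi-invertible} if $(1-uv)\perp(1-vu)$ for some $v$, and $R_q^{-1}$ denotes the set of such elements. Following Ara, Pedersen and Perera \cite{qb}, we call $R$ a {\it $QB$-ring} if $a+Rb$ meets $R_q^{-1}$ whenever $Ra+Rb=R$. The class contains the rings of stable rank one and the purely infinite simple rings. Its $C^*$-algebras are the extremally rich algebras of Brown and Pedersen \cite{bpcrelle}.

For stable rank one, real rank zero and the exchange property, an extension inherits the property from its ideal and quotient precisely when the relevant elements lift. For $QB$-rings, lifting from the quotient is not enough. The extension theorem of Ara, Pedersen and Perera \cite[Theorem 1.6]{ext}, modelled on \cite[Theorem 6.1]{bpcrelle}, says that $R$ is a $QB$-ring if and only if $I$ and $R/I$ are $QB$-rings, quasi-invertible elements lift modulo $I$, and the following {\it corner condition} holds: for any two defect idempotents $p$, $q$ of $R$, one of them in $I$, either $p\perp q$ or $pRq$ is a $QB$-corner. The last requirement asks that all unimodular pairs can be reduced in the bimodule $pRq$, so it is of the same kind as the conclusion. It is known to be superfluous when $I$ has stable rank one \cite[\S 7]{qb} or is purely infinite, simple and essential (\cite[Theorem 1.12]{ext}, together with \cite{ara}). Brown and Pedersen raise the problem of simplifying these hypotheses in the introduction of \cite{bplim}.

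Our main result, Theorem \ref{main}, removes the corner condition for all separative ideals. If $I$ is separative, then $R$ is a $QB$-ring if and only if $I$ and $R/I$ are $QB$-rings and quasi-invertible elements lift modulo every ideal of $R$ contained in $I$. It even suffices that they lift {\it stably}, that is, after an identity matrix has been added. For an invertible element this is a condition on its index in $K_0$ (Remark \ref{index}).

The closest earlier results are the index theorems of Brown and Pedersen \cite[\S 5]{bpns} and of Ara and Perera \cite{apns}. They show that, under separativity, the only obstruction to lifting a unit is $K$-theoretic. Lifting allows an arbitrary correction from a two-sided ideal, whereas the $QB$-property requires a correction from a prescribed left ideal $Rb$. Our proof passes from the first kind of correction to the second. It rests on a local version of the defect ideal of \cite{bpideal}.

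The statement one would most like is Theorem \ref{main} with no separativity hypothesis, and we have not proved that. Whether every $QB$-ring is separative is, as far as we know, still open; for $C^*$-algebras it is the central question of \cite{bpns}. The answer is positive for prime rings \cite{apns}, and for $C^*$-algebras that are isometrically rich, purely infinite or of real rank zero \cite{bpns}. In Section 2 we locate the only possible failure: a $QB$-ring is separative if and only if a projective module is properly infinite modulo an ideal as soon as its double is (Theorem \ref{sep}). We also give an equivalent condition on ordered $K_0$-groups. This yields further classes in which the extension theorem holds unconditionally (Corollary \ref{auto}).

Section 3 contains the version for $C^*$-algebras. It also shows that the other natural simplification of \cite[Theorem 1.6]{ext} is false: it is not enough that the corners $pRq$ contain quasi-invertible elements (Example \ref{example}).

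\section{Extensions}

\begin{defis}
Throughout, $R$ is a unital ring and {\it module} means finitely generated projective right $R$-module. Maps act on the left, so that $\End(R^n)=M_n(R)$. We write $nX$ for the sum of $n$ copies of $X$, and $X\lesssim Y$ if $X$ is isomorphic to a summand of $Y$. We write $K\perp L$ if $\Hom(K,L)=\Hom(L,K)=0$. A map $u\colon X\to Y$ is {\it quasi-invertible} if $u=uu'u$ for some $u'$ and $\ker u\perp\coker u$. For $X=Y$ this is quasi-invertibility in the ring $\End(X)$, by \cite[\S 2]{qb}. The property is unaffected by composing with isomorphisms and by adding or deleting an identity summand.

If $\tr(Z)$ is the trace ideal of $Z$, then $Y\tr(Z)$ is the sum of the images of all maps $Z\to Y$. Hence a map vanishes modulo $\tr(Z)$ if and only if it factors through some $mZ$.

Each $v$ in $R_q^{-1}$ has a {\it quasi-inverse} $v'$, with $v=vv'v$ and $v'=v'vv'$. Its {\it defect idempotents} $p=1-vv'$ and $q=1-v'v$ satisfy $p\perp q$. Therefore, for every $r$ in $R$,
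\begin{equation}\label{unip}
v+pr=(1+prv')v\,,\qquad v+rq=v(1+v'rq)\,. \tag{$*$}
\end{equation}
The factors in parentheses are units, since $v'p=qv'=0$.

For $E\subset R$, let $\cl(E)$ be the set of all $a$ such that $a+Rb$ meets $E$ whenever $Ra+Rb=R$. An ideal $I$ is a $QB$-ring, or a {\it $QB$-ideal}, if and only if $1+I\subset\cl(R_q^{-1})$ \cite[Proposition 4.7]{qb}. We shall use three known facts.
\begin{itemize}
\item[(Q1)] If $R$ is a $QB$-ring, then so are its ideals, its quotients and the rings $\End(X)$, and quasi-invertible elements lift modulo every ideal \cite[3.8, 4.10, \S 6, 7.1]{qb}.
\item[(Q2)] If $e$ is an idempotent in a $QB$-ideal of $R$, then $eRe$ is a $QB$-ring \cite[Lemma 1.2]{ext}.
\item[(Q3)] If $E$ and $B$ are subsets of $R$, with $B$ closed under left multiplication and $E+B\subset\cl(E)$, then $\cl(E)+B\subset\cl(E)$ \cite[Lemma 3.2(x)]{qb}.
\end{itemize}
\end{defis}

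The first lemma collects some familiar matrix identities. For part (iii), compare \cite[Lemma 3.5]{qb} and \cite{kl}.

\begin{lem}\label{blocks}
Let $g\colon X\oplus U\to Y\oplus V$ be an isomorphism. Let $a$ be the block $X\to Y$ of $g$, and $d$ the block $V\to U$ of $g^{-1}$.
\begin{itemize}
\item[(i)] We have $\ker a\cong\ker d$ and $\coker a\cong\coker d$. The map $a$ is invertible, or quasi-invertible, if and only if $d$ is.
\item[(ii)] If $U\perp V$, then $a$ is quasi-invertible, and $X\cong W\oplus V$, $Y\cong W\oplus U$ for some $W$.
\item[(iii)] Let $S$ be the endomorphism ring of a module. If $w\in\cl(S_q^{-1})$ and $wt+\gamma=1$ in $S$, then $w+\gamma r\in S_q^{-1}$ for some $r$ in $S$.
\end{itemize}
\end{lem}
\begin{proof}
If $(a,s)$ is the first row of $g$ and $(\varepsilon,d)$ is the second row of $g^{-1}$, then
\[
\mat{a}{s}{0}{1_U}g^{-1}=\mat{1_Y}{0}{\varepsilon}{d}.
\]
So $a\oplus1_U$ and $1_Y\oplus d$ differ by invertible factors, which proves (i). In (ii) we have $d=0$, and this map is quasi-invertible with kernel $V$ and cokernel $U$. Take $W=aX$.

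For (iii), choose $r$ with $w+r(1-tw)\in S_q^{-1}$, and apply (i) to the mutually inverse matrices
\[
\mat{1}{r}{0}{1}\mat{w}{-1}{1-tw}{t}\qquad\mbox{and}\qquad
\mat{t}{1}{-\gamma}{w}\mat{1}{-r}{0}{1}.\qedhere
\]
\end{proof}

\begin{lem}\label{small}
Let $h$ belong to a $QB$-ideal of $R$. Let $\xi\colon R\to X$ and $\eta\colon X\to R$ be maps, and put $w=1+\xi h\eta$. For every $z$ in $\End(X)$ there is $y$ in $\End(X)$ such that $w+y(1-zw)$ is quasi-invertible, with kernel and cokernel isomorphic to those of a quasi-invertible element of $1+hR$.
\end{lem}
\begin{proof}
Put $\rho=h\eta$ and consider the following automorphism of $X\oplus R$:
\[
g=\mat{1}{0}{-\rho z}{1}\mat{1}{\xi}{0}{1}\mat{1}{0}{\rho}{1}
=\mat{w}{\xi}{\rho(1-zw)}{1-\rho z\xi}.
\]
The second row of $g^{-1}$ is $(\varepsilon,d)$, where $\varepsilon=\rho(wz-1)$ and $d=1+\rho\xi$. This row is right invertible, and $d\in1+hR\subset\cl(R_q^{-1})$. By Lemma \ref{blocks}(iii) there is a map $y_0\colon R\to X$ such that $d+\varepsilon y_0$ is quasi-invertible. This element lies in $1+hR$. Now apply Lemma \ref{blocks}(i) to $\left(\begin{smallmatrix}1&-y_0\\0&1\end{smallmatrix}\right)g$. Its upper left block is $w-y_0\rho(1-zw)$, and the lower right block of its inverse is $d+\varepsilon y_0$.
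\end{proof}

For the next two lemmas, fix a $QB$-ideal $I$ and elements $b$, $c$ of $R$ such that $bRc$ and $cRb$ lie in $I$. Put
\[
H=\{\,ll't,\ l'lt\mid l\in Rb,\ l'\in Rc,\ t\in R\,\}\,.
\]
This set is closed under left and right multiplication by $R$, so its additive span $J(b,c)$ is an ideal contained in $I$. Let $D(b,c)$ be the ideal generated by the defect idempotents of all quasi-invertible elements of $1+H$. These elements are invertible modulo $J(b,c)$, whence $D(b,c)\subset J(b,c)$. We first show that $J(b,c)/D(b,c)$ behaves like an ideal of stable rank one.

\begin{lem}\label{top}
Put $J=J(b,c)$, $D=D(b,c)$ and $S=M_n(R/D)$, where $n\geq1$. Then $S_q^{-1}+M_n(J/D)\subset\cl(S_q^{-1})$.
\end{lem}
\begin{proof}
Let $B\subset S$ consist of the images of the matrices $\xi h\eta$, where $h\in H$, $\xi$ is a column and $\eta$ is a row. Then $B$ is closed under left multiplication and spans $M_n(J/D)$. The quasi-invertible matrices that Lemma \ref{small} provides for $h$ in $H$ are invertible modulo $D$. Since $z$ in that lemma is arbitrary, $1+B\subset\cl(S^{-1})$.

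By (Q3) and induction, it suffices to prove that $a=v+k$ lies in $\cl(S_q^{-1})$ for $v$ in $S_q^{-1}$ and $k$ in $B$. Let $v'$ be a quasi-inverse of $v$, and put $p=1-vv'$ and $w=1+v'k$. Then $a=vw+pk$ and $w\in\cl(S^{-1})$. If $xa+\beta=1$, then $(xv)w+(xpk+\beta)=1$, so $w_1=w+y(xpk+\beta)$ is invertible for some $y$. Since $pv=0$, the element $1+vyxp$ is invertible and
\[
(1+vyxp)(a+vy\beta)=vw_1+pk=(v+pkw_1^{-1})w_1\,.
\]
The right-hand side is quasi-invertible by \eqref{unip}, and hence so is $a+vy\beta$.
\end{proof}

The ideal $D(b,c)$, in turn, is exhausted by idempotents that fit into both $Rb$ and $Rc$.

\begin{lem}\label{room}
For every finite subset $F$ of $D(b,c)$ there are equivalent idempotents $e\in I\cap Rb$ and $f\in I\cap Rc$ such that $F\subset ReR$.
\end{lem}
\begin{proof}
Only finitely many generators of $D(b,c)$ are involved, so we start from $e=f=0$ and argue by induction. Let $e$, $f$ be a pair of the stated kind, and let $v=1+h$ be quasi-invertible, with $h$ in $H$ and with quasi-inverse $v'$. We enlarge $e$ and $f$ so that $v$ becomes invertible modulo $ReR$.

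Say $h=ll't$; the other case is symmetric. Put
\[
l_0=l(1-e)\in Rb\,,\qquad l_0'=l'(1-f)\in Rc\,,\qquad h_0=l_0l_0't\in H\,.
\]
Then $w=1+h_0$ is congruent to $v$ modulo $ReR$. By Lemma \ref{small} there is a quasi-invertible element $w_1=w+y(1-v'w)$ with the same kernel and cokernel, up to isomorphism, as a quasi-invertible element $1+h_0r$. Let $e_0$ be the sum of the two defect idempotents of $1+h_0r$. It is an idempotent and $e_0(1+h_0r)e_0=0$, so $e_0=-e_0h_0re_0\in I$. We may therefore write
\[
e_0=\alpha l_0\beta=\alpha'l_0'\beta'\,,\qquad \alpha,\alpha'\in e_0R\,,\quad \beta,\beta'\in Re_0\,.
\]
Then $e_1=(1-e)\beta\alpha l_0\in Rb$ and $f_1=(1-f)\beta'\alpha'l_0'\in Rc$ are idempotents equivalent to $e_0$, orthogonal to $e$ and to $f$ respectively. So $e+e_1$, $f+f_1$ is again a pair of the stated kind. Modulo $R(e+e_1)R$, the element $w_1$ is invertible and equals $v+y(1-v'v)$. By \eqref{unip}, $v$ is invertible modulo this ideal too.
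\end{proof}

\begin{defis}
A unital ring is {\it separative} if $X\oplus C\cong Y\oplus C$ implies $X\cong Y$ whenever $C\lesssim nX$ and $C\lesssim nY$ for some $n$; see \cite[\S 2]{agop}. We call an ideal $I$ of $R$ {\it separative} if $eRe$ is separative for every idempotent $e$ in $I$. This holds in particular if the monoid $V(I)$ is separative.

Let $J$ be an ideal of $R$. An element $a$ of $R$ {\it lifts stably modulo $J$} if, for some $n\geq0$, the matrix $a\oplus1_n$ is congruent modulo $J$ to a quasi-invertible element of $M_{n+1}(R)$. This forces $a$ to be quasi-invertible modulo $J$. If the converse holds for every $a$, we say that {\it quasi-invertible elements lift stably modulo $J$}.
\end{defis}

The next lemma turns a correction from $ReR$ into a correction from $Rb$. It is the only place where separativity enters the proof of the main theorem.

\begin{lem}\label{absorb}
Let $a,x\in R$, and put $b=1-xa$ and $c=1-ax$. Let $e\in Rb$ and $f\in Rc$ be equivalent idempotents such that $eRe$ is a separative $QB$-ring. If some element $a_1$ of $a+Rb$ lifts stably modulo $ReR$, then $a+Rb$ meets $R_q^{-1}$.
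\end{lem}
\begin{proof}
Since $ca=ab$, we have $fa_1\in Rb$. Hence $a_0=(1-f)a_1(1-e)$ belongs to $a+Rb$, and it is congruent to $a_1$ modulo $ReR$. Put
\[
X=(1-e)R\,,\qquad Y=(1-f)R\,,\qquad Z=eR\cong fR\,.
\]
Let $b_0\colon X\to R$ be the restriction of $b$. Regard $a_0$ also as a map $X\to Y$, and put $\mathcal A=a_0+\Hom(R,Y)b_0$.

Call a pair of modules $(U,V)$ {\it admissible} if there is an isomorphism $g\colon X\oplus U\to Y\oplus V$ whose block $a'\colon X\to Y$ lies in $\mathcal A$. As $Ra_0+Rb=R$, the block $X\to V$ of $g$ has the form $x'a'+rb_0$. After subtracting $x'$ times the first row from the second, this block factors through $b_0$. We then say that $g$ is {\it normalised}.

\smallskip
{\it Step 1: there are modules $P\perp Q$ and $k\geq1$ such that $(kZ\oplus P,\,kZ\oplus Q)$ is admissible.} Let $u$ be a quasi-invertible matrix congruent to $a_0\oplus1_n$ modulo $ReR$, with kernel $Q$ and cokernel $P$. Then $u$ is a block of an isomorphism $R^{n+1}\oplus P\to R^{n+1}\oplus Q$. Write $a_0\oplus1_n=u+\sigma\rho$, with $\rho\colon R^{n+1}\to mZ$ and $\sigma\colon mZ\to R^{n+1}$. Add $1_{mZ}$ to the isomorphism, and multiply on the right and on the left by the elementary automorphisms given by $\rho$ and $\sigma$ respectively. We obtain an isomorphism
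\[
R^{n+1}\oplus mZ\oplus P\longrightarrow R^{n+1}\oplus mZ\oplus Q
\]
whose upper left block is $a_0\oplus1_n$. Use $1_n$ to clear its rows and columns, which does not alter $a_0$, and delete it. Since $R=X\oplus Z\cong Y\oplus Z$, the claim follows with $k=m+1$.

\smallskip
{\it Step 2: there are modules $K\perp L$ such that $kZ\oplus K\cong kZ\oplus L$ and $(L\oplus P,\,K\oplus Q)$ is admissible.} Take a normalised $g$ for the pair in Step 1. The row
\[
(\varepsilon_1,d,\varepsilon_2)\colon Y\oplus kZ\oplus Q\longrightarrow kZ
\]
of $g^{-1}$ is right invertible, and $\End(kZ)=M_k(eRe)$ is a $QB$-ring. By Lemma \ref{blocks}(iii) there are maps $y_1\colon kZ\to Y$ and $y_2\colon kZ\to Q$ such that $d'=d+\varepsilon_1y_1+\varepsilon_2y_2$ is quasi-invertible. Let $E$ be the automorphism $1+y_1+y_2$ of $Y\oplus kZ\oplus Q$, and replace $g$ by $E^{-1}g$. The block $X\to Y$ stays in $\mathcal A$ because $g$ was normalised, and $d$ is replaced by $d'$.

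Decompose the domain of $d'$ as $N\oplus K$ and its codomain as $N'\oplus L$, where $K=\ker d'$ and $N'$ is the image. Then $K\perp L$ and $kZ\oplus K\cong N\oplus L\oplus K\cong kZ\oplus L$. The block $N\to N'$ of $g^{-1}$ is invertible. By Lemma \ref{blocks}(i), so is the block $X\oplus L\oplus P\to Y\oplus K\oplus Q$ of $g$, as required.

\smallskip
{\it Step 3.} The modules $K$ and $L$ are summands of $kZ$, so separativity of $eRe$ gives $Z\oplus K\cong Z\oplus L$. By Lemma \ref{blocks}(ii) there is $M$ with $Z\cong M\oplus K\cong M\oplus L$. Adding $1_M$ to the isomorphism of Step 2, we see that $(Z\oplus P,\,Z\oplus Q)$ is admissible. Take a normalised isomorphism for this pair, and view it as a map $R\oplus P\to R\oplus Q$. By Lemma \ref{blocks}(ii), its block $a_2\colon R\to R$ is quasi-invertible. By normalisation, $a_2(1-e)=a_0+yb(1-e)$ for some $y$ in $R$. Since $e\in Rb$, we conclude that
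\[
a_2=a_0+yb(1-e)+a_2e\in a_0+Rb=a+Rb\,.\qedhere
\]
\end{proof}

\begin{prop}\label{local}
Let $I$ be a separative $QB$-ideal of $R$, and assume that quasi-invertible elements lift stably modulo every ideal of $R$ contained in $I$. If $Ra+Rb=R$ and $a$ is quasi-invertible modulo $I$, then $a+Rb$ meets $R_q^{-1}$.
\end{prop}
\begin{proof}
Choose $x_0$ such that $p=1-ax_0$ and $q=1-x_0a$ satisfy $p\perp q$ modulo $I$, and choose $x_1$ with $1-x_1a\in Rb$. For $x=x_0+qx_1$ we have
\[
1-xa=q(1-x_1a)\in Rb\,,\qquad 1-ax=p(1-ax_1)\,.
\]
We may thus replace $b$ by $1-xa$. With $c=1-ax$, the sets $bRc$ and $cRb$ now lie in $I$. Put $J=J(b,c)$ and $D=D(b,c)$.

By the definition of $J$, the element $a$ is quasi-invertible modulo $J$, so it lifts stably. By Lemma \ref{top}, the image of $a\oplus1_n$ in $S=M_{n+1}(R/D)$ lies in $\cl(S_q^{-1})$ for some $n$. Apply this to the equation $(x\oplus1_n)(a\oplus1_n)+(b\oplus0)=1$. We obtain a matrix
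\[
\mat{a+yb}{0}{*}{1_n}
\]
that is quasi-invertible modulo $D$. Hence $a_1=a+yb$ is quasi-invertible modulo $D$.

By hypothesis, $a_1$ lifts stably modulo $D$. This congruence involves only finitely many elements of $D$. By Lemma \ref{room} there are therefore equivalent idempotents $e\in I\cap Rb$ and $f\in I\cap Rc$ such that $a_1$ lifts stably modulo $ReR$. The ring $eRe$ is separative, and it is a $QB$-ring by (Q2). Lemma \ref{absorb} completes the proof.
\end{proof}

\begin{theor}\label{main}
Let $I$ be a separative ideal of a unital ring $R$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $R$ is a $QB$-ring;
\item[(ii)] $I$ and $R/I$ are $QB$-rings, and $(R/J)_q^{-1}=(R_q^{-1}+J)/J$ for every ideal $J$ of $R$ contained in $I$;
\item[(iii)] $I$ and $R/I$ are $QB$-rings, and quasi-invertible elements lift stably modulo every ideal of $R$ contained in $I$.
\end{itemize}
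\end{theor}
\begin{proof}
By (Q1), (i) implies (ii), and (ii) clearly implies (iii). Assume (iii), and let $Ra+Rb=R$. As $R/I$ is a $QB$-ring, some $a'$ in $a+Rb$ is quasi-invertible modulo $I$. Since $Ra'+Rb=R$, Proposition \ref{local} shows that $a'+Rb=a+Rb$ meets $R_q^{-1}$.
\end{proof}

The same criterion applies to a ring with infinitely many layers.

\begin{corol}\label{series}
Let $(I_\alpha)_{\alpha\leq\lambda}$ be an increasing chain of ideals of $R$, indexed by ordinals, with $I_0=0$, $I_\lambda=R$ and $I_\alpha=\bigcup_{\beta<\alpha}I_\beta$ for limit ordinals $\alpha$. Suppose that each $I_{\alpha+1}/I_\alpha$ is a separative $QB$-ideal of $R/I_\alpha$. Then $R$ is a $QB$-ring if and only if quasi-invertible elements lift stably modulo every ideal of $R$.
\end{corol}
\begin{proof}
Necessity is (Q1). For the converse, let $Ra+Rb=R$. Take the least $\alpha$ such that some $a'$ in $a+Rb$ is quasi-invertible modulo $I_\alpha$. Then $a'$ lifts stably modulo $I_\alpha$. This involves finitely many elements of $I_\alpha$, so $\alpha$ is not a limit ordinal. The lifting hypothesis passes to quotients of $R$, so Proposition \ref{local}, applied in $R/I_\beta$, excludes $\alpha=\beta+1$. Thus $\alpha=0$.
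\end{proof}

\begin{rema}\label{index}
Suppose that $a$ is invertible modulo $J$, and let $\partial\colon K_1(R/J)\to K_0(J)$ be the index map. Then $a$ lifts stably if and only if $\partial[a]=[K]-[L]$ for some modules $K=KJ$ and $L=LJ$ with $K\perp L$.

Indeed, the kernel and cokernel of a stable lift are such modules. Conversely, given such $K$ and $L$, exactness gives $[K]=[L]$ in $K_0(R)$, so $R^m\oplus L\cong R^m\oplus K$ for some $m\geq1$. By Lemma \ref{blocks}, a block $v\in M_m(R)$ of this isomorphism is quasi-invertible, with kernel $K$ and cokernel $L$. The invertible matrix $(a\oplus1_{m-1})v^{-1}$ over $R/J$ has index zero. After stabilisation it lifts to an invertible matrix $g$ over $R$, and $g(v\oplus1)$ is a stable lift of $a$.
\end{rema}

\section{Separativity}

\begin{defis}
A module $W$ is {\it properly infinite} if $2W\lesssim W$; we allow $W=0$. It is properly infinite {\it modulo $J$} if the $R/J$-module $W/WJ$ is properly infinite.

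We call $(K,L)$ a {\it defect pair} of $W$ if $K\perp L$ and $W\oplus K\cong W\oplus L$. The kernel and cokernel of a quasi-invertible endomorphism of $W$ form a defect pair. For any defect pair, Lemma \ref{blocks}(ii) gives $W\cong W_1\oplus K\cong W_1\oplus L$, so $(K,L)$ is a defect pair of $W_1$ as well. By iteration, for every $j$ we can write $W\cong W_j\oplus jK$, where $mK\lesssim W_j$ for all $m$. The same holds for $L$.
\end{defis}

We need the following form of the cancellation property of $QB$-rings, cf.\ \cite[\S 8]{qb}.

\begin{lem}\label{cancel}
Let $R$ be a $QB$-ring. If $X\oplus C\cong Y\oplus C$, then $X\oplus K\cong Y\oplus L$ for some defect pair $(K,L)$ of $C$. In particular, there is a quasi-invertible map $X\to Y$.
\end{lem}
\begin{proof}
The first column of an isomorphism $C\oplus X\to C\oplus Y$ is left invertible, and $\End(C)$ is a $QB$-ring. After a row operation, the block $C\to C$ is therefore quasi-invertible, with kernel $K$ and cokernel $L$, say. Lemma \ref{blocks}(i), applied to the invertible part of this block, gives $X\oplus K\cong Y\oplus L$. The last assertion follows from Lemma \ref{blocks}(ii).
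\end{proof}

Brown and Pedersen characterised weak cancellation in extremally rich $C^*$-algebras by the condition that defect projections of matrices over a corner embed in that corner \cite[Theorem 3.5]{bpns}. The next theorem shows that it is enough to test this for properly infinite modules, or alternatively in $K_0$.

\begin{theor}\label{sep}
For a unital $QB$-ring $R$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $R$ is separative;
\item[(ii)] for every module $W$ and every ideal $J$, if $2W$ is properly infinite modulo $J$, then so is $W$;
\item[(iii)] for every module $W$ and every defect pair $(K,L)$ of a multiple of $W$, we have $[L]\leq[W]$ in $K_0(\End(W))$. That is, $M\oplus L\oplus mW\cong(m+1)W$ for some $M$ and $m$.
\end{itemize}
\end{theor}
\begin{proof}
Assume (i). A defect pair $(K,L)$ of a multiple of $W$ is then a defect pair of $W$, so $L\lesssim W$. This gives (iii). Now let $2W$ be properly infinite modulo $J$, and use bars for reduction modulo $J$. Then $2\ol W$ has a left invertible endomorphism whose cokernel has $2\ol W$ as a summand. By (Q1) it lifts to a quasi-invertible endomorphism of $2W$, with cokernel $L$, say. Then $2\ol W\lesssim\ol L\lesssim\ol W$, which gives (ii).

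Now assume (ii) or (iii). We first prove that
\begin{equation}\label{one}
X\oplus Z\cong Y\oplus Z,\quad Z\lesssim X,\quad Z\lesssim Y\quad\Longrightarrow\quad X\cong Y\,. \tag{$\dagger$}
\end{equation}
By Lemma \ref{cancel}, $X\oplus G\cong Y\oplus G^-$ for a defect pair $(G,G^-)$ of $Z$. This is also a defect pair of $X$ and of $Y$. Hence $X\oplus G\cong Y\oplus G$, and
\[
X\cong X_0\oplus2G\,,\qquad Y\cong Y_0\oplus2G\,,
\]
where every multiple of $G$ is a summand of $X_0$ and of $Y_0$. We have $X_0\oplus3G\cong Y_0\oplus3G$, so $X_0\oplus K\cong Y_0\oplus L$ for a defect pair $(K,L)$ of $3G$.

We claim that $M\oplus L\oplus mG\cong(m+2)G$ for some $M$ and $m$. This is immediate from (iii), so assume (ii). The modules $L\oplus G^-$ and $G\oplus K$ become isomorphic after adding $3G\oplus Z$. By Lemma \ref{cancel} there is a quasi-invertible map $L\oplus G^-\to G\oplus K$. It is diagonal, because $L\perp K$ and $G^-\perp G$. Its block $L\to G$ is thus quasi-invertible, and we get
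\[
L\cong N\oplus L'\,,\qquad G\cong N\oplus G'\,,\qquad L'\perp G'\,.
\]
Modulo $J=\tr(G')$ we have $8G\lesssim8L\lesssim3G$, so $4G$ is properly infinite modulo $J$. Using (ii) twice, so is $G$. Hence $L'\lesssim3G\lesssim G$ modulo $J$. Lifting the maps involved, we find $L'\to G\to L'$ with composite congruent to the identity modulo $J$. As $L'J=0$, the composite is the identity. So $L'\lesssim G$ and $L\lesssim2G$, which proves the claim.

We may take $m\geq3$, and then also $M\oplus K\oplus mG\cong(m+2)G$. Since $mG$ is a summand of $X_0$ and of $Y_0$,
\[
X\cong X_0\oplus2G\cong X_0\oplus K\oplus M\cong Y_0\oplus L\oplus M\cong Y_0\oplus2G\cong Y\,.
\]
This proves \eqref{one}.

Finally, let $X\oplus C\cong Y\oplus C$ with $C\lesssim nX$ and $C\lesssim nY$. By Lemmas \ref{cancel} and \ref{blocks}(ii) we can write $X\cong Z\oplus L$ and $Y\cong Z\oplus K$ with $K\perp L$. From $L\lesssim X\lesssim(n+1)Y$ and $L\perp K$ we get $L\lesssim(n+1)Z$. Hence $C\lesssim jZ$ for some $j$, and $X\oplus jZ\cong Y\oplus jZ$. Applying \eqref{one} $j$ times gives $X\cong Y$.
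\end{proof}

\begin{corol}\label{auto}
Let $I$ be any ideal of a unital ring $R$. The three conditions of Theorem \ref{main} are equivalent in each of the following cases:
\begin{itemize}
\item[(a)] $I$ is a prime ring, for example a non-zero ideal of a prime ring;
\item[(b)] no matrix ring over a quotient of $I$ contains a non-zero properly infinite idempotent;
\item[(c)] for every idempotent $e$ in $I$, an element $x$ of $K_0(eRe)$ is positive as soon as $nx\geq[e]$ for some $n\geq1$.
\end{itemize}
\end{corol}
\begin{proof}
Each of the three conditions makes $I$ a $QB$-ideal, so it suffices to show that the $QB$-rings $eRe$, for $e$ in $I$, are separative. In case (a) they are prime or zero, and prime $QB$-rings are separative \cite{apns}. In case (b), condition (ii) of Theorem \ref{sep} holds trivially.

In case (c), note that the proof of Theorem \ref{sep} uses (iii) only for the modules $G$ occurring there. We check (iii) directly for every summand $W$ of $eR$. If $(K,L)$ is a defect pair of $kW$, then $(k+1)L\lesssim kW$. Hence $(k+1)([W]-[L])\geq[W]$ in $K_0(\End(W))$, and $[L]\leq[W]$ by (c). This establishes \eqref{one} for $Z=eR$, since then $G\lesssim eR$. Consequently $kZ\oplus K\cong kZ\oplus L$ implies $Z\oplus K\cong Z\oplus L$ for $Z=eR$. That implication is the only instance of separativity used in Lemma \ref{absorb}, so the proof of Theorem \ref{main} applies in this case as well.
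\end{proof}

If $I$ is simple, case (a) applies and only $J=I$ has to be tested. So the corner condition is superfluous for every simple ideal, and stable lifting modulo $I$ suffices.

\begin{rema}
Condition (ii) of Theorem \ref{sep} is a gluing problem. Suppose that $2W$ is properly infinite over a $QB$-ring, so that $2W\oplus X\cong2W$ with $W\lesssim X$. Cancelling one copy of $W$ by Lemma \ref{cancel}, we find a defect pair $(K,L)$ of $W$ with $W\oplus X\oplus K\cong W\oplus L$. It follows that $W$ is properly infinite modulo each of the orthogonal ideals $\tr(K)$ and $\tr(L)$. The question whether proper infiniteness of $C^*$-algebras passes to surjective pullbacks was raised in \cite{brr} and has recently been answered in the negative \cite{pi}. We do not know whether such an example can be a $QB$-ring.
\end{rema}

\section{$C^*$-algebras}

A $C^*$-algebra is a $QB$-ring if and only if it is extremally rich \cite[\S 9]{qb}. In a unital $C^*$-algebra the quasi-invertible elements form an open set. They are the products $vh$, with $v$ an extreme point of the unit ball and $h$ positive and invertible \cite{bpcrelle}. For extremally rich algebras, separativity is the property called {\it weak cancellation} in \cite[2.3 and 3.1]{bpns}.

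\begin{theor}\label{cstar}
Let $I$ be a closed ideal with weak cancellation in a unital $C^*$-algebra $A$, and assume that $I$ and $A/I$ are extremally rich. Then $A$ is extremally rich if and only if, for every closed ideal $J\subset I$ and every extreme point $v$ of the unit ball of $A/J$, some $v\oplus1_n$ lifts to an extreme point of the unit ball of $M_{n+1}(A)$.
\end{theor}
\begin{proof}
The condition is necessary, with $n=0$, by \cite[Theorem 6.1]{bpcrelle}. For the converse we verify condition (iii) of Theorem \ref{main}. Let $J\subset I$ be an ideal of $A$, not necessarily closed, and let $a$ be quasi-invertible modulo $J$. Then $a$ is quasi-invertible modulo $\ol J$. Since positive invertible elements lift, there is a quasi-invertible matrix $u$ with $(a\oplus1_n)-u\in M_{n+1}(\ol J)$. If $t\in M_{n+1}(J)$ is close enough to this difference, then $(a\oplus1_n)-t$ is quasi-invertible. So $a$ lifts stably modulo $J$.
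\end{proof}

Call idempotents $p$ and $q$ {\it comparable} if there is a quasi-invertible map $qR\to pR$. The corner condition implies that the idempotents involved are comparable, and one might hope that this consequence is all that \cite[Theorem 1.6]{ext} needs. The following example shows that it is not. It also shows that the ideals $J\neq I$ in Theorem \ref{cstar} cannot be replaced by a comparability assumption.

\begin{exam}\label{example}
{\it There is an extension $0\to I\to A\to C(\mathbb T)\to0$ of $C^*$-algebras in which $I$ is extremally rich with weak cancellation, quasi-invertible elements lift modulo $I$, and any two defect idempotents of $A$ are comparable, but $A$ is not extremally rich.}

Let $\Gamma$ be the lattice-ordered group of continuous piecewise affine functions on $[0,1]$ with rational coefficients. By \cite{ehs} there is a unital AF-algebra $F$ with ordered $K_0$-group $\Gamma$ and $[1]=1$. Put $B=F\otimes\mathcal O_\infty$ and $I=B\otimes\mathbb K$. Then $K_0(I)=\Gamma$, and the closed ideals of $I$ correspond to the order ideals of $\Gamma$.

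We first check that $B$ is extremally rich. For a finite-dimensional unital subalgebra $F_0$ of $F$, the algebra $F_0\otimes\mathcal O_\infty$ is a finite sum of purely infinite simple algebras, and so is extremally rich. It therefore suffices to approximate each extreme point $u$ of its unit ball by elements of $B_q^{-1}$. In each summand, $u$ is an isometry or a co-isometry, so its defect projections have class zero in $K_0$. Fix a non-zero projection $o$ of class zero in $\mathcal O_\infty$. By \cite{cuntz}, $1-uu^*\sim e\otimes o$ and $1-u^*u\sim f\otimes o$ for some projections $e$, $f$ in $F_0$. Removing from $e$ and $f$ subprojections of class $[e]\wedge[f]$ leaves centrally orthogonal projections of $F$. Hence there is a partial isometry $w$ in $(1-uu^*)B(1-u^*u)$ such that $u+\epsilon w\in B_q^{-1}$ for all $\epsilon>0$. Thus $B$ and $I$ are extremally rich. As $I$ has real rank zero, it has weak cancellation \cite[Theorem 3.10]{bpns}.

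Let $\mathcal T$ be the Toeplitz algebra, put $A=I+1\otimes\mathcal T\subset B\otimes\mathcal T$, and let $s\in1\otimes\mathcal T$ be the shift. Then $A/I=C(\mathbb T)$. Every invertible function lifts to the product of an invertible element and a power of $s$ or $s^*$.

Let $v$ be an extreme point of the unit ball of $A$ whose image has winding number $n$. Its defect projections $p=1-vv^*$ and $q=1-v^*v$ lie in $I$, and $[p]-[q]$ is the constant function $n$. Let $U_p$ be the open set of points at which some function in the order ideal associated with $p$ is non-zero, and define $U_q$ likewise. These sets are disjoint, since $p\perp q$.

If $n\neq0$, they cover $[0,1]$. By connectedness, one of $p$, $q$ is then zero and the other is full in $I$. All projections in $I$ are properly infinite \cite{kr}, so a full one dominates every projection of $I$ up to equivalence. If $n=0$, then $v$ is the product of a unitary and an element of $1+I$. So $p$ and $q$ are equivalent to defect projections of the $QB$-ring $\widetilde I$, and any two of those are comparable by \cite[Theorem 1.6]{ext}. It follows that any two defect idempotents of $A$ are comparable.

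Finally, let $J\subset I$ correspond to the functions that vanish at $0$ and $1$. Then $I/J=I_0\oplus I_1$, where both summands are purely infinite and simple. In $A/J$ we have $1-ss^*=p_0+p_1$ with $0\neq p_i\in I_i$. Choose a non-unitary isometry $w$ in $1+I_1$, and a partial isometry $r$ in $I_1$ such that $rr^*=p_1$ and $r^*r$ is a proper subprojection of $1-ww^*$. Then $v=sw^*+r$ satisfies
\[
1-vv^*=p_0\in I_0\,,\qquad 0\neq1-v^*v\in I_1\,.
\]
So $v$ is an extreme point of the unit ball of $A/J$, with winding number $1$ and with two non-zero defect projections. By the previous paragraph it does not lift to an extreme point. Hence $A$ is not extremally rich.
\end{exam}

\begin{thebibliography}{99}

\bibitem{ara} P. Ara, The exchange property for purely infinite simple rings, {\it Proc. Amer. Math. Soc.} {\bf 132} (2004), 2543--2547.

\bibitem{agop} P. Ara, K. R. Goodearl, K. C. O'Meara and E. Pardo, Separative cancellation for projective modules over exchange rings, {\it Israel J. Math.} {\bf 105} (1998), 105--137.

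\bibitem{qb} P. Ara, G. K. Pedersen and F. Perera, An infinite analogue of rings with stable rank one, {\it J. Algebra} {\bf 230} (2000), 608--655; arXiv:math/9910131.

\bibitem{ext} P. Ara, G. K. Pedersen and F. Perera, Extensions and pullbacks in $QB$-rings, {\it Algebr. Represent. Theory} {\bf 8} (2005), 75--97. Numbering as in arXiv:math/0107104.

\bibitem{apns} P. Ara and F. Perera, Non-stable $K$-theory for $QB$-rings, {\it Math. Scand.} {\bf 100} (2007), 265--300.

\bibitem{brr} E. Blanchard, R. Rohde and M. R\o rdam, Properly infinite $C(X)$-algebras and $K_1$-injectivity, {\it J. Noncommut. Geom.} {\bf 2} (2008), 263--282.

\bibitem{bpcrelle} L. G. Brown and G. K. Pedersen, On the geometry of the unit ball of a $C^*$-algebra, {\it J. Reine Angew. Math.} {\bf 469} (1995), 113--147.

\bibitem{bpideal} L. G. Brown and G. K. Pedersen, Ideal structure and $C^*$-algebras of low rank, {\it Math. Scand.} {\bf 100} (2007), 5--33.

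\bibitem{bplim} L. G. Brown and G. K. Pedersen, Limits and $C^*$-algebras of low rank or dimension, {\it J. Operator Theory} {\bf 61} (2009), 381--417.

\bibitem{bpns} L. G. Brown and G. K. Pedersen, Non-stable $K$-theory and extremally rich $C^*$-algebras, {\it J. Funct. Anal.} {\bf 267} (2014), 262--298. Numbering as in arXiv:0708.3078.

\bibitem{cuntz} J. Cuntz, $K$-theory for certain $C^*$-algebras, {\it Ann. of Math.} {\bf 113} (1981), 181--197.

\bibitem{ehs} E. G. Effros, D. E. Handelman and C.-L. Shen, Dimension groups and their affine representations, {\it Amer. J. Math.} {\bf 102} (1980), 385--407.

\bibitem{kl} D. Khurana and T. Y. Lam, Ring elements of stable range one, preprint, 2024.

\bibitem{kr} E. Kirchberg and M. R\o rdam, Non-simple purely infinite $C^*$-algebras, {\it Amer. J. Math.} {\bf 122} (2000), 637--666.

\bibitem{pi} {\it Proper infiniteness does not imply $K_1$-injectivity}, preprint, arXiv:2612.11305.

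\end{thebibliography}
\end{document}
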